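\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Taut Foliations, Two-Component Open Books, and the L-Space Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a criterion for Dehn fillings of a surface bundle with two boundary tori to admit taut foliations, in terms of the fractional Dehn twist coefficients alone. It applies to every pseudo-Anosov monodromy with at least two prongs at each boundary circle, and to fillings that lie on opposite sides of the two degeneracy slopes. For instance, such an open book has a taut foliation transverse to its binding whenever one coefficient is at least $1$ and the other is at most $-1$. Additionally, we realize Roberts' full interval of slopes by foliations transverse to the pseudo-Anosov suspension flow itself.

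\section{Introduction}

The L-space Conjecture proposes that three very different measures of the complexity of a 3-manifold agree:

\begin{conj}[\cite{BGW,Juh}]\label{conj}
For an irreducible rational homology 3-sphere $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is not an L-space,
\item $\pi_1(Y)$ is left-orderable,
\item $Y$ has a co-oriented taut foliation.
\end{enumerate}
\end{conj}

It is known that (3) implies (1) \cite{OS,Bow,KR17}. Our concern is with producing the foliations in (3).

Every closed oriented 3-manifold is a Dehn filling of a surface bundle $M$. Write a slope $p\mu+q\lambda$ on a boundary torus of $M$ by its \textbf{coslope} $x=q/p$, where $\lambda$ is the boundary of the fiber and $\mu$ is the meridian of the binding. Suppose the monodromy is pseudo-Anosov and the fiber has one boundary circle, with fractional Dehn twist coefficient $c$. Roberts \cite{Rob1,Rob2} proved that taut foliations realize every rational coslope $x<\lfloor c\rfloor$ and every rational coslope $x>\lceil c\rceil$. Honda--Kazez--Mati\'c \cite{HKM2} deduced that if $c\ge1$, then the contact structure of the open book is a perturbation of a taut foliation. The strength of these theorems is that they need nothing about the monodromy except $c$.

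\begin{prob}\label{prob}
When the fiber has more than one boundary circle, find conditions on the fractional Dehn twist coefficients that guarantee a taut foliation.
\end{prob}

Kalelkar--Roberts \cite{KaR} realized a neighborhood of the multislope of the fiber, and Kazez--Roberts \cite{KR15} treated open books with large boundary twisting. In both cases the constants depend on the monodromy. Baldwin--Etnyre \cite{BE} showed that the obvious generalization of \cite{HKM2} fails. They found open books with two binding components, and arbitrarily large positive coefficients, whose contact structures are not deformations of co-oriented taut foliations. Explicit regions of multislopes are known in special situations: for co-orientable invariant foliations \cite{Gab,Zhao}, for genus one fibers \cite{San}, and for positive braid closures \cite{Nie}.

We solve Problem \ref{prob} for two boundary circles and opposite signs, with the same constants as in Roberts' theorem.

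\begin{thm}\label{thm:main}
Let $F$ have two boundary circles, and let $\varphi$ be a pseudo-Anosov monodromy of $F$ with at least two prongs at each of them. Let $c_1,c_2$ be its fractional Dehn twist coefficients. Suppose the rational numbers $x_1,x_2$ satisfy
\[
x_1<\lfloor c_1\rfloor \text{ and } x_2>\lceil c_2\rceil,\qquad\text{or}\qquad x_1>\lceil c_1\rceil \text{ and } x_2<\lfloor c_2\rfloor .
\]
Then the mapping torus $M$ has a co-oriented taut foliation whose trace on the $j$th boundary torus consists of circles of coslope $x_j$. Consequently the filling $M(x_1,x_2)$ has a co-oriented taut foliation transverse to both cores.
\end{thm}

The manifold carrying the open book $(F,\varphi)$ is $M(0,0)$. Thus:

\begin{cor}
Let $(F,\varphi)$ be as in Theorem \ref{thm:main}, and an open book of $Y$. If $c_1\ge1$ and $c_2\le-1$, then $Y$ has a co-oriented taut foliation transverse to the binding. In particular, $Y$ is irreducible and is not an L-space. \hfill$\Box$
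\end{cor}

In terms of the surgery coefficients $r_j=1/x_j$, measured from the page framing, the theorem reads as follows.

\begin{cor}\label{cor:quadrant}
Let $(F,\varphi)$ be as in Theorem \ref{thm:main}. Rational $(r_1,r_2)$-surgery on the binding has a co-oriented taut foliation in each of these cases:
\begin{enumerate}
\item $c_1\ge0\ge c_2$ and $r_1<0<r_2$;
\item $|c_1|,|c_2|\le1$, $r_1r_2<0$ and $|r_1|,|r_2|<1$. \hfill$\Box$
\end{enumerate}
\end{cor}

\begin{example}
\textup{Take any pseudo-Anosov map of a closed surface, for instance one with 3-pronged singularities, so that its foliations are not co-orientable. Blow up two fixed points at which the prongs are not rotated, and choose the meridians so that $c_1=c_2=0$. By Corollary \ref{cor:quadrant}(1), every filling with $r_1r_2<0$ has a taut foliation. The general result of \cite{KaR} gives only an unspecified neighborhood of $(0,0)$.}
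\end{example}

\begin{rmk}
\textup{This is a partial solution of Problem \ref{prob}. We prove nothing about fillings on the same side of both degeneracy slopes, which is where the examples of \cite{BE} lie, or about three or more simultaneous surgeries. The hypothesis on prongs is used in Lemma \ref{lem:clean}.}
\end{rmk}

Our construction follows Krishna \cite{Kri}, who built on Roberts' work. We attach product disks to fibers and choose cusp directions that create no sink disks. We also arrange that the resulting branches of the boundary train track are unlinked, so that they carry as many slopes as possible. Krishna reads suitable disks off a positive braid diagram. We read them off the flat metric of the monodromy. The advantage is that we never isotope the monodromy, so that all of our branched surfaces are transverse to one fixed flow:

\begin{thm}\label{thm:flow}
Let $F$ have boundary circles $C_1,\dots,C_n$, and let $\varphi$ be pseudo-Anosov with at least two prongs at each of $C_2,\dots,C_n$. Let $\Phi$ be the pseudo-Anosov suspension flow, smoothed in a sufficiently small neighborhood of its singular orbits. For every rational $x<\lfloor c_1\rfloor$ and every rational $x>\lceil c_1\rceil$, there is a foliation of $M$ positively transverse to $\Phi$ that meets the first boundary torus in circles of coslope $x$, and all the others in circles parallel to the boundary of the fiber.
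\end{thm}

Massoni--Zung \cite{MZ} ask which nonwandering flows have transverse foliations. Theorem \ref{thm:flow} gives a positive answer throughout Roberts' interval. They also prove that the multislopes realized transversely to a \emph{fixed} flow form a box-convex set. This lets us work on one boundary torus at a time, and deduce Theorem \ref{thm:main} from Theorem \ref{thm:flow}.

\subsection{Organization}
Section \ref{sec:background} collects the results we quote and fixes a model for $\Phi$. Section \ref{sec:foundations} builds the branched surfaces. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Conventions}
\begin{itemize}
\item $F$ is compact, connected and oriented. The map $\varphi$ is the identity on $\partial F$, and is freely isotopic to a pseudo-Anosov map.
\item $M=F\times[0,1]/(p,1)\sim(\varphi(p),0)$, with boundary tori $T_j$. The class $\lambda_j$ is $C_j\times\{0\}$ with the boundary orientation, and $\mu_j=\{\mathrm{pt}\}\times[0,1]$.
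\item The pseudo-Anosov flow on $T_j$ has asymptotic direction $\mu_j+c_j\lambda_j$. This defines the rational number $c_j$.
\item Foliations have $C^1$ leaves and a continuous tangent plane field.
\item An \textbf{arc} is smooth, oriented and properly embedded, and its endpoints are its \textbf{feet}. An isotopy of arcs may slide the feet along the boundary.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Branched Surfaces}
The components of the complement of the branch locus in a branched surface $B$ are its \textbf{sectors}. Along the branch locus, the \textbf{cusp direction} points from the side with two sheets to the side with one. A disk sector into which all the adjacent cusp directions point is a \textbf{sink disk} if it misses the boundary of the manifold, and a \textbf{half sink disk} otherwise.

\begin{thm}[Li \cite{Li02,Li03}; see also \cite{LR}]\label{thm:li}
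Let $X$ be an irreducible orientable 3-manifold bounded by an incompressible torus. Let $B\subset X$ be a properly embedded branched surface with fibered neighborhood $N(B)$, and put $E=X-\mathrm{int}\,N(B)$. Assume:
\begin{enumerate}
\item $\partial_hN(B)$ is incompressible and $\partial$-incompressible in $E$, none of its components is a sphere or a disk properly embedded in $X$, and $E$ contains no monogon;
\item $E$ is irreducible, and $\partial X-\partial B$ is a union of bigons;
\item $B$ contains no Reeb branched surface;
\item $B$ has no sink disk and no half sink disk.
\end{enumerate}
Let $s$ be a rational slope fully carried by $\partial B$, and suppose $B$ carries no torus that bounds a solid torus in $X(s)$. Then $B$ fully carries a lamination whose boundary consists of circles of slope $s$.
\end{thm}

Condition (3) holds if every sector is crossed by a closed positive transversal \cite{GO}.

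\subsection{Foliations Transverse to a Flow}
Let $\Phi$ be a smooth, nonsingular, nonwandering flow on a compact connected oriented 3-manifold $M$ with $n$ boundary tori, other than $S^1\times D^2$ and $T^2\times I$. Assume that on each torus $\Phi$ restricts to a Reebless foliation of rational slope, and frame the torus so that this slope is $\infty$. Let $\mathcal Z(\Phi)\subset\R^n$ be the set of boundary multislopes of foliations positively transverse to $\Phi$. All such foliations are taut.

\begin{thm}[Massoni--Zung \cite{MZ}]\label{thm:mz}
\
\begin{enumerate}
\item If $\mathbf a,\mathbf b\in\mathcal Z(\Phi)$ and $a_j\le b_j$ for all $j$, then $\prod_j[a_j,b_j]\subset\mathcal Z(\Phi)$.
\item Every rational point in the interior of $\mathcal Z(\Phi)$ is realized by a foliation positively transverse to $\Phi$ that meets $\partial M$ in a foliation by circles.
\end{enumerate}
\end{thm}

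\subsection{The Flat Model}\label{sec:flat}
Collapse each $C_j$ to a point $z_j$. On the resulting closed surface, the pseudo-Anosov map $f$ is affine for a flat metric with cone points, and its derivative is $\pm\mathrm{diag}(\kappa,\kappa^{-1})$ with $\kappa>1$. The cone angle at $z_j$ is $\pi$ times the number of prongs there. All other cone angles are at least $3\pi$. Directions of lines are well defined modulo $\pi$. Under the hypotheses of Theorem \ref{thm:flow}, at most one cone angle is less than $2\pi$, so the genus is positive by Gauss--Bonnet.

We recover $F$ by replacing $z_j$ with its circle of directions. In polar coordinates $f$ extends smoothly to these circles. Near any other cone point, $f$ is an isometry composed with the time-one map of the Hamiltonian $xy\log\kappa$. Multiply this Hamiltonian by a cutoff function that vanishes near the cone point and equals $1$ outside a small disk. (Compare \cite{GK}.) We obtain a diffeomorphism $\psi$ of $F$ which agrees with $f$ outside small disks and preserves the flat area.

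We regard $M$ as the mapping torus of $\psi$, and let $\Phi$ be its vertical flow. It is nonwandering by Poincar\'e recurrence. On $T_j$ it is the suspension of a circle map with rational rotation number. So Theorem \ref{thm:mz} applies to it.

Let $u\in\R/L\mathbb Z$ be the counterclockwise angle on $C_1$, where $L$ is the cone angle at $z_1$. Facing into $F$, the coordinate $u$ increases to the left, which is the direction of $-\lambda_1$.

Let $g\colon\R\to\R$ be a lift of $\psi^{-1}|_{C_1}$. The segment from $(u,0)$ to $(g(u),1)$ closes up in $T_1$, and represents $\mu_1+k\lambda_1$ for some integer $k$. Each $k$ arises from exactly one lift, which we call $g_k$. Comparing with the vertical direction $\mu_1+c_1\lambda_1$ shows that $g_k$ has translation number $(c_1-k)L$.

\begin{lemma}\label{lem:veer}
If $k\le c_1$, then the open set $\{u: g_k(u)>u\}$ is nonempty.
\end{lemma}
\begin{proof}
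If $k<c_1$, the translation number is positive. If $k=c_1$, then $g_k$ has a fixed point and covers the action of a hyperbolic matrix on lines. Its fixed points are then alternately attracting and repelling.
\end{proof}

\section{Foundations for Theorem \ref{thm:flow}}\label{sec:foundations}

Throughout this section $\varphi$ is as in Theorem \ref{thm:flow}, $k=\lfloor c_1\rfloor$ and $g=g_k$. Let $F_1$ be $F$ with $C_2,\dots,C_n$ capped off by disks. Extend $\psi$ over the disks in any way, and let $M_1\supset M$ be the mapping torus. The construction has four steps:

\medskip
\begin{tabular}{ll}
\textit{Section \ref{sec:arc}:} & Find an arc that meets its preimage efficiently\\
\textit{Section \ref{sec:chain}:} & Join the two arcs by a monotone chain of arcs\\
\textit{Section \ref{sec:B}:} & Build a laminar branched surface from the chain\\
\textit{Section \ref{sec:track}:} & Compute the slopes carried by its boundary
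\end{tabular}

\subsection{Find an arc that meets its preimage efficiently}\label{sec:arc}
Let $\wt F_1$ be the universal cover of $F_1$. An arc is \textbf{essential} if its lifts join distinct boundary lines of $\wt F_1$.

\begin{defn}
A \textbf{contact} between two arcs in $\wt F_1$ is a point where they cross, or a boundary line on which both have a foot. Two transverse essential arcs $\alpha,\beta\subset F_1$ with distinct feet form a \textbf{clean pair} if any lift of $\alpha$ and any lift of $\beta$ have at most one contact.
\end{defn}

\begin{lemma}\label{lem:clean}
There is an arc $A\subset F$ with both feet on $C_1$, disjoint from the other boundary circles and from the cone points, such that:
\begin{enumerate}
\item its initial foot $u_0$ satisfies $g(u_0)>u_0$;
\item $A$ and $f^{-1}(A)$ form a clean pair in $F_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard all the $z_j$ as marked points. Only countably many directions contain a saddle connection, and in every other direction each infinite ray is dense \cite{MT}. By Lemma \ref{lem:veer} we can choose $u_0$ with $g(u_0)>u_0$ whose direction $\theta$ contains no saddle connection and is not an eigendirection of $Df$. Put $\theta'=Df^{-1}\theta$, and let $\delta\in(0,\pi/2]$ be the angle between the lines $\theta$ and $\theta'$. Fix $0<\varepsilon<\delta/4$.

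Choose $\ell$ so that the disk $\Delta$ of radius $2\ell$ about $z_1$ is embedded and contains no other cone point or marked point. The radii of direction $\theta$ cut $\Delta$ into half-disks. Let $0<\eta\ll\ell$. Follow the ray that leaves $z_1$ at angle $u_0$ until it first returns to distance less than $\eta$ from $z_1$.

Each return to $\Delta$ is a chord of a half-disk, parallel to its diameter. The last chord is closer than $\eta$ to the diameter, and the earlier ones are not. Stop on the last chord when it first reaches distance $\ell$ from $z_1$, and go straight to $z_1$ from there. This final segment lies between the last chord and the diameter, so it misses the rest of the path. Round the corner to obtain an embedded arc $A$. If $\eta$ is small, then all tangent lines of $A$ are within $\varepsilon$ of $\theta$, and all tangent lines of $A'=f^{-1}(A)$ are within $\varepsilon$ of $\theta'$. In particular $A$ and $A'$ are transverse and have distinct feet.

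For (2), model the capping disks by the points $z_2,\dots,z_n$. By the hypothesis on prongs, \emph{every cone angle in the interior of $\wt F_1$ is at least $2\pi$}. Consider a disk in $\wt F_1$ whose sides are subarcs of lifts of $A$ and $A'$, and whose corners are crossing points or segments of boundary lines. The angle at a corner of the second kind is the length of the segment in the coordinate $u$. The total turning along each side is at most $2\varepsilon$ in absolute value. So if there are $m$ sides, and the corner angles are $\omega_1,\dots,\omega_m$, then Gauss--Bonnet gives
\[
\sum_{i=1}^m(\pi-\omega_i)\ \ge\ 2\pi-2m\varepsilon .
\]
This is impossible for $m=1$, so $A$ and $A'$ are essential. If a lift of $A$ had two contacts with a lift of $A'$, there would be such a disk with $m=2$ and one side on each lift. Both angles would be at least $\delta-2\varepsilon$. The inequality would give $2\delta\le8\varepsilon$, which is false.
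\end{proof}

From now on we take the disks of Section \ref{sec:flat} small enough to miss $f^{-1}(A)$. Then $\psi^{-1}(A)=f^{-1}(A)$.

\subsection{Join the two arcs by a monotone chain of arcs}\label{sec:chain}
Identify one boundary line $R$ of $\wt F_1$ with $\R$ by the coordinate $u$. A point of $R$ over a foot of an arc is also called a foot of that arc. It determines a lift of the arc, and an orientation pointing away from $R$.

\begin{defn}
A \textbf{monotone chain} is a sequence of essential arcs $\gamma_0,\dots,\gamma_m$ in $F_1$, with initial feet $u_0<u_1<\dots<u_m$ on $R$, such that $\gamma_i$ and $\gamma_{i+1}$ are disjoint and are not isotopic as oriented arcs.
\end{defn}

Chains of this kind appear in \cite{Rob2,HKM1,HKM2}, where arcs are taken up to isotopy. We need a chain joining two \emph{given} arcs, neither of which may be moved. The second paragraph of the next proof is a version of McShane's observation that simple arcs avoid certain gaps \cite{McS}.

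\begin{lemma}\label{lem:surgery}
Let $(\alpha,\beta)$ be a clean pair, with initial feet $a<b$ on $R$. Suppose no foot of either arc lies in $(a,b)$. Then there is a monotone chain from $\alpha$ to $\beta$, with first foot $a$ and last foot $b$, inside any given neighborhood of $\alpha\cup\beta$.
\end{lemma}

\begin{proof}
We induct on $|\alpha\cap\beta|$. The arcs of a clean pair are not isotopic, so if they are disjoint we are done. Otherwise, let $\wt\alpha$ and $\wt\beta$ be the lifts starting at $a$ and $b$. They have the contact $R$, so they are disjoint and end on different boundary lines. Let $W$ be the region between them. It lies to the left of $\wt\alpha$ and to the right of $\wt\beta$. Let $y$ be the first point of $\wt\beta$ that lies on a lift $\wt\alpha'$ of $\alpha$. One half $h$ of $\wt\alpha'$ enters $W$ at $y$. It stays in $W$ and ends on a boundary line $R'$. Since $y$ is the only contact between $\wt\alpha'$ and $\wt\beta$, the line $R'$ is neither $R$ nor the terminal line of $\wt\beta$.

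We claim that $R'$ is not the terminal line of $\wt\alpha$. If it were, there would be a disk $\Delta$ bounded by $[a,b]$, the part of $\wt\beta$ up to $y$, the arc $h$, a segment $J\subset R'$, and $\wt\alpha$. A lift of $\alpha$ with a foot inside $J$ would have no way to leave $\Delta$. So $J$ projects to a component of $C_1-\partial\alpha$, namely the one that lies to the left of $\alpha$ at its terminal foot. This is also the component that lies to the left of $\alpha$ at its initial foot, and so it contains a foot of $\beta$. Hence some lift of $\beta$ enters $\Delta$ from $J$. That lift cannot cross $\wt\beta$. It cannot cross $\wt\alpha$ or $\wt\alpha'$, with which it already has the contact $R'$. It cannot end on $(a,b)$ or on $R'$. This contradiction proves the claim.

It follows that the whole line $R'$ lies in $W$. A lift of $\alpha$ or $\beta$ that has a foot on $R$ cannot enter $W$: its foot is not in $(a,b)$, and it crosses neither $\wt\alpha$ nor $\wt\beta$. Therefore
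\begin{equation}\label{eq:key}
\text{no lift of $\alpha$ or $\beta$ with a foot on $R$ meets $(h-y)\cup R'$.}
\end{equation}

Now follow $\wt\beta$ from $b$ to $y$, turn right along $h$, and push the resulting path slightly to its right. Call it $\wt\gamma$. Its projection $\gamma$ is embedded and disjoint from $\alpha$, because the part of $\beta$ before $y$ misses $\alpha$. Its initial foot $b'$ is just less than $b$, with no feet of $\gamma$ or $\beta$ in $(b',b)$. Also $|\gamma\cap\beta|<|\alpha\cap\beta|$.

The arc $\gamma$ is essential because $R'\ne R$. It is not isotopic to $\alpha$, because by \eqref{eq:key} no lift of $\alpha$ joins $R$ to $R'$.

Finally, $(\gamma,\beta)$ is clean. Indeed, consider a lift of $\beta$. Each of its contacts with $\wt\gamma$, other than $R$, is a contact with $\wt\alpha'$ along $(h-y)\cup R'$. So there is at most one of these. By \eqref{eq:key} there is none if $R$ is a contact.

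Apply the inductive hypothesis to $(\gamma,\beta)$, and put $\alpha$ at the front of the resulting chain.
\end{proof}

\begin{prop}\label{prop:chain}
There is a monotone chain $\gamma_0,\dots,\gamma_m$ contained in $F$, with $\gamma_0=A$, $\gamma_m=\psi^{-1}(A)$ and $u_m=g(u_0)$.
\end{prop}

\begin{proof}
Put $A'=\psi^{-1}(A)$. Its initial foot lifts to $g(u_0)>u_0$. So $[u_0,g(u_0)]$ contains a foot $a$ of $A$ and a foot $b>a$ of $A'$ with no foot of either arc between them.

List the feet of $A$ from $u_0$ to $a$. They alternate between the two ends of $A$. Take one copy of $A$ for each, oriented to start near that foot. Choose the copies disjoint and very close to $A$, with the first equal to $A$. Consecutive copies have opposite orientations. An essential arc is not isotopic to its reverse, since no deck transformation exchanges two boundary lines. So these copies form a monotone chain.

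In the same way, copies of $A'$ form a monotone chain that starts near $b$ and ends with $A'$ itself at $g(u_0)$. The last copy of $A$ and the first copy of $A'$ satisfy the hypotheses of Lemma \ref{lem:surgery}, which joins the two chains. All the arcs lie near $A\cup A'$, so they miss the capping disks.
\end{proof}

\subsection{Build a laminar branched surface from the chain}\label{sec:B}
For $1\le i\le m$, consider the product disk
\[
D_i=\gamma_i\times\left[\tfrac{i-1}m,\tfrac im\right]\subset M_1 .
\]
Tilt $D_i$ inside a thin band about $\gamma_i$, so that it moves from the right of $\gamma_i$ to the left of $\gamma_i$ as it rises. Smooth it to be tangent to the fibers along its top and bottom edges. Then $D_i$ is a graph over the band, and so it is transverse to $\Phi$. Define
\[
B=\bigcup_{i=0}^{m-1}\left(F_1\times\left\{\tfrac im\right\}\right)\ \cup\ \bigcup_{i=1}^m D_i .
\]

The fiber at height $i/m$ has two branch arcs. A disk arrives from below along $\gamma_i$, and a disk departs upward along $\gamma_{i+1}$. This includes the case $i=0$, because $\psi(\gamma_m)=\gamma_0$ exactly. The cusp direction points to the \emph{left} of $\gamma_i$ and to the \emph{right} of $\gamma_{i+1}$.

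The branched surface $B$ is positively transverse to $\Phi$, and we take the fibers of $N(B)$ to be flow segments.

\begin{lemma}\label{lem:sink}
$B$ has no sink disk and no half sink disk.
\end{lemma}

\begin{proof}
The cusp directions along both edges of $D_i$ point into the fibers, and hence out of $D_i$. Every other sector is a component of $F_1-(\gamma_i\cup\gamma_{i+1})$. If all cusp directions point into such a component, then it borders only the left side of $\gamma_i$, the right side of $\gamma_{i+1}$, or both. Suppose it is a disk. In the first two cases one of the arcs is inessential. In the third case $\gamma_i$ and $\gamma_{i+1}$ are isotopic as oriented arcs. A monotone chain allows none of these.
\end{proof}

\begin{prop}\label{prop:laminar}
$B\subset M_1$ satisfies conditions (1)--(4) of Theorem \ref{thm:li}. No torus carried by $B$ bounds a solid torus in a Dehn filling of $M_1$.
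\end{prop}

\begin{proof}
The manifold $M_1$ is irreducible with incompressible boundary, as its fiber has positive genus.

The exterior of $N(B)$ is the union of the products $(F_1-\gamma_i)\times I$, and the $I$-fibers are flow segments. No component of $F_1-\gamma_i$ is a disk, since $\gamma_i$ is essential. The two boundary arcs of $D_i$ cut the annulus $C_1\times[\frac{i-1}m,\frac im]$ into two bigons. Together with the co-orientation of $B$, this gives (1) and (2).

Every sector meets the interior of $M$, where $\Phi$ is nonwandering. So every sector is crossed by a closed positive transversal, which gives (3). It also shows that a closed surface carried by $B$ has positive intersection number with some loop in $M_1$. Such a surface cannot separate any Dehn filling.

Condition (4) is Lemma \ref{lem:sink}.
\end{proof}

\subsection{Compute the slopes carried by the boundary}\label{sec:track}
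Orient the train track $\tau=\partial B$ in the direction of increasing $u$. It consists of $m$ horizontal circles, each representing $-\lambda_1$, together with two branches for each disk. The branch at the initial foot of $\gamma_i$ rises as $u$ increases. The branch at the terminal foot falls.

The inequality $u_i<u_{i+1}$ plays the role of the unlinking condition in \cite{Kri}. It lets a path on $\tau$ go from one rising branch to the next with no extra turn around the torus.

\begin{lemma}\label{lem:slopes}
$\tau$ fully carries every rational coslope $x<k$.
\end{lemma}

\begin{proof}
Let $U$ be the closed path that takes all the rising branches in turn, running along the circle at height $i/m$ from $u_i$ to $u_{i+1}$. It starts at $(u_0,0)$ and ends at $(g(u_0),1)$, so
\[
[U]=\mu_1+k\lambda_1 .
\]
Let $V$ be a closed path on $\tau$ that takes each falling branch once and no rising branch. Then $[V]=-(\mu_1+k\lambda_1)+j\lambda_1$ for some integer $j$.

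Choose a rational number $w>0$ so small that $w'=(k-x+wj)/m$ is positive. Give $U$ weight $1+w$, give $V$ weight $w$, and give each horizontal circle weight $w'$. Every branch of $\tau$ has positive weight, and the total class is
\[
(\mu_1+k\lambda_1)+(wj-mw')\lambda_1=\mu_1+x\lambda_1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Suppose first that $x<\lfloor c_1\rfloor$. By Proposition \ref{prop:laminar}, Lemma \ref{lem:slopes} and Theorem \ref{thm:li}, $B$ fully carries a lamination $\mathcal L$ whose boundary consists of circles of coslope $x$.

Both $N(B)$ and its exterior are fibered by flow segments. So $\mathcal L$ is transverse to the flow, and each of its complementary regions is an $I$-bundle fibered by flow segments. The bundle is a product because the flow orients its fibers. Foliate each region as a product. The resulting foliation of $M_1$ is transverse to the flow. After the usual smoothing along flow lines \cite{Cal,KR19}, it has smooth leaves and a continuous tangent plane field.

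On $T_1$, the complementary regions of $\partial\mathcal L$ are annuli, and they are now foliated by circles. The arcs $\gamma_i$ miss the capping disks. So $B$, and hence the foliation, meets each solid torus of $M_1-M$ in meridian disks. Removing these solid tori leaves a foliation of $M$ which is positively transverse to $\Phi$, and which meets $T_j$ in circles of slope $\lambda_j$ for each $j\ge2$.

For $x>\lceil c_1\rceil$, reverse the orientation of $F$. This does not change $\psi$ or $\Phi$, but it negates $\lambda_1$, $c_1$ and $x$. The first case then applies.

The only requirement on the smoothing of $f$ was that it take place away from the preimage of the arc of Lemma \ref{lem:clean}. That arc does not depend on $x$ within either of the two cases. So every sufficiently small smoothing works for all $x$ at once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

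\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry we may assume $x_1<\lfloor c_1\rfloor$ and $x_2>\lceil c_2\rceil$. Both boundary circles have at least two prongs, so Theorem \ref{thm:flow} applies with either one in the role of $C_1$. Fix a single smoothing $\Phi$ that is small enough for both applications.

Put $d_j=\mu_j+c_j\lambda_j$. Every slope on $T_j$ other than that of $d_j$ is spanned by $\lambda_j+\sigma d_j$ for a unique $\sigma\in\R$. The fiber has $\sigma=0$, and the coslope $x$ has
\[
\sigma=\sigma_j(x)=\frac1{x-c_j}.
\]
The coordinate used for $\mathcal Z(\Phi)$ is an affine function of $\sigma$. Its leading coefficient has the same sign on both tori, because the bases $(\lambda_j,d_j)$ are oriented in the same way relative to $\partial M$. We may therefore apply Theorem \ref{thm:mz} in the coordinates $\sigma$.

Choose rational numbers $x_1',x_2'$ with
\[
x_1<x_1'<\lfloor c_1\rfloor\qquad\text{and}\qquad\lceil c_2\rceil<x_2'<x_2 .
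\]
Then
\[
\sigma_1(x_1')<\sigma_1(x_1)<0<\sigma_2(x_2)<\sigma_2(x_2').
\]
By Theorem \ref{thm:flow}, $\mathcal Z(\Phi)$ contains the two points $(\sigma_1(x_1'),0)$ and $(0,\sigma_2(x_2'))$. The first is smaller than the second in both coordinates; this is where the opposite signs are used. By Theorem \ref{thm:mz}(1),
\[
[\sigma_1(x_1'),0]\times[0,\sigma_2(x_2')]\subset\mathcal Z(\Phi).
\]

The point $(\sigma_1(x_1),\sigma_2(x_2))$ lies in the interior of this rectangle. By Theorem \ref{thm:mz}(2), there is a foliation positively transverse to $\Phi$ that meets each $T_j$ in circles of coslope $x_j$. The flow co-orients it, and it is taut because $\Phi$ is nonwandering.

Cap off the boundary circles with meridian disks of the two filling tori. Every leaf of the extended foliation contains a leaf from $M$, and so meets a closed transversal. This gives a co-oriented taut foliation of $M(x_1,x_2)$ transverse to both cores.
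\end{proof}

\end{document}
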